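# Real-time approach to the threshold in a quantum glassy system

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the spherical quantum $p$-spin model, $p\ge3$, in contact with an Ohmic bath at zero temperature. Its long-time dynamics has so far been obtained from an aging ansatz supported by numerical integration. Here we analyze the causal Schwinger-Keldysh equations without an ansatz, after an arbitrary preparation of finite duration. We prove that the dynamics at finite time differences always becomes stationary and obeys the quantum fluctuation-dissipation theorem. If the Edwards-Anderson parameter stays away from zero, the system necessarily approaches marginally stable states. It then keeps a long-term memory whose weight, and hence the effective temperature, is fixed by an exact sum rule. This glassy behavior occurs whenever $\hbar^2/(mJ)<2/\sqrt{p(p-1)}$, for every non-zero coupling to the bath, while strong quantum fluctuations lead to a paramagnet. As a consequence, no quantum annealing schedule of size-independent duration, isolated or dissipative, can bring the potential energy below the classical threshold.

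## I. INTRODUCTION

A mean-field glass quenched to low temperature does not equilibrate. In the solution of the classical spherical $p$-spin model by Cugliandolo and Kurchan [1], the system approaches a *threshold* level made of marginally stable states. The fluctuation-dissipation theorem (FDT) holds for the fast motion, and the slow motion has its own effective temperature [2].

Cugliandolo and Lozano [3] extended this picture to the quantum model

$$
H=\frac{\boldsymbol\Pi^2}{2m}+V_J(\boldsymbol\sigma),\qquad V_J=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p},\qquad \boldsymbol\sigma^2=N, \tag{1.1}
$$

coupled to a bath of oscillators. The couplings are independent centered Gaussian variables of variance $J^2p!/(2N^{p-1})$. They derived the real-time equations for $N\to\infty$ and concluded that a non-equilibrium glassy phase survives quantum fluctuations. Their solution rests on four hypotheses:

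(i) One-time quantities converge.

(ii) At finite time differences the dynamics is time-translation invariant (TTI) and satisfies the quantum FDT.

(iii) The memory integrals split into a stationary and an aging part, and finite times are forgotten.

(iv) The aging part of the response does not vanish. This choice yields the marginality condition.

The evidence for these hypotheses, and for the existence of two phases, came from numerical integration over a finite time window.

Later work enlarged the picture. Marginal states were constructed with replicas [4] and with quantum Thouless-Anderson-Palmer (TAP) equations [5], and their dependence on the bath was computed [6]. These calculations describe the states but do not show that the dynamics selects them. Aging solutions were found for other quantum models [7], and isolated quenches were integrated numerically [8]. Recently Baldwin [9] found numerically that a linear quantum annealing schedule for (1.1) ends close to the classical threshold. The selection of the asymptotic state is a delicate matter: in mixed models the simplest ansatz fails, and the asymptotic energy can depend on the preparation [9,10].

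Results free of an ansatz are available for *classical* Langevin dynamics. The equations have been derived rigorously [11] and controlled at high temperature [12]. Sellke proved that the threshold energy is reached in the limit of low temperature [13], and Huang and Sellke proved that stable minima are not found [14]. Sharp energy barriers are known for Lipschitz algorithms [15], and for shallow quantum circuits on sparse Boolean problems with even predicates [16]. We know of no corresponding result for the real-time quantum dynamics of (1.1).

Our aim is to obtain the stationary regime, the two phases and the marginality condition from the equations of Ref. [3], without assuming any of (i)–(iv). We take the final bath at zero temperature, where all fluctuations are quantum.

Several ideas come from earlier work. Bounded dissipation was used to control classical FDT violations in Ref. [17]. Restricting the spectrum of limiting trajectories by means of the radiated energy is familiar from nonlinear wave equations [18]. The energy functional we use is the zero-temperature TAP free energy of Ref. [5] with a bath added, and we treat it by an analytic reduction of the Łojasiewicz-Simon type [19]. The principle that stable states are inaccessible is that of Refs. [13,14], although our proof is different.

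Section II sets up the equations and Section III states the results. Section IV treats the stationary regime and Section V the selection of the asymptotic state. The paramagnetic and glassy phases are the subject of Sections VI and VII, and the effective temperature that of Section VIII. Section IX concludes. Two Appendices contain the longer arguments.

## II. MEAN-FIELD EQUATIONS

### A. Preparation and coupling to the bath

The evolution starts at a finite time $t_i\le0$ from an $O(N)$-invariant state that is independent of the disorder and has finite kinetic energy per spin.

During the *preparation*, $t_i\le t<0$, the mass is $m(t)$ and the potential is $g(t)V_J$. The functions $m$, $1/m$ and $g$ are bounded and piecewise continuous, and otherwise arbitrary. The spins may be isolated, or coupled linearly to oscillator baths at any temperature with bounded kernels. The quench of Ref. [3] is the case $t_i=0$.

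At $t=0$ these baths are removed. From then on $m$ is constant, $g=1$, and each spin is coupled to a new Ohmic bath prepared in its ground state. Its spectral density and correlation are

$$
j(\omega)=\frac{\gamma}{\pi}\,\omega\, e^{-\omega/\Lambda},\qquad K_b(\tau)=\hbar\int_0^\infty d\omega\, j(\omega)e^{-i\omega\tau}=\frac{\hbar\gamma\Lambda^2}{\pi(1+i\Lambda\tau)^2}, \tag{2.1}
$$

with $\gamma>0$ (equal to $2M\gamma_o$ in Ref. [3]). The bath response $\Sigma_b(\tau)=-(2/\hbar)\theta(\tau)\,{\rm Im}K_b(\tau)$ decays as $\tau^{-3}$.

### B. Dynamical equations for correlation and response

We combine the symmetrized correlation $C$ and the response $R$ into

$$
G(t,s)=\lim_{N\to\infty}\frac1N\sum_i\overline{\langle\sigma_i(t)\sigma_i(s)\rangle}=C(t,s)-\frac{i\hbar}{2}\left[R(t,s)-R(s,t)\right]. \tag{2.2}
$$

With $f(x)=J^2x^p/2$, define

$$
\tilde K(t,s)=g(t)g(s)f'(G(t,s)),\qquad K=K_B+\tilde K,\qquad \Sigma=-\frac2\hbar\,\theta(t-s)\,{\rm Im}K . \tag{2.3}
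$$

Here $K_B$ is the bath correlation. It equals $K_b(t-s)$ when both times are positive and vanishes when they have opposite signs. The part of $\Sigma$ due to $\tilde K$ is called $\tilde\Sigma$, and $\tilde D={\rm Re}\tilde K$.

The equations of Ref. [3] are

$$
\left[\partial_t m\,\partial_t+z(t)\right]R(t,s)=\delta(t-s)+\int_s^tds'\,\Sigma(t,s')R(s',s), \tag{2.4}
$$

$$
G(t,t')=G_0(t,t')+\int_{t_i}^tds\int_{t_i}^{t'}ds'\,R(t,s)K(s,s')R(t',s'),\qquad G(t,t)=1 . \tag{2.5}
$$

We have kept the contribution $G_0$ of the initial condition, which is specified below. Since left and right inverses of a causal operator coincide, we also have, for $t>s$,

$$
\left[\partial_s m\,\partial_s+z(s)\right]R(t,s)=\int_s^tds'\,R(t,s')\Sigma(s',s). \tag{2.6}
$$

### C. The single-site problem

Being a limit of correlation functions, $G$ is a positive kernel. Thus $|G|\le1$ and $|R|\le2/\hbar$. By the Schur product theorem $\tilde K$ is positive as well.

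We can therefore represent the Gaussian single-site problem by vectors in a Hilbert space, with the scalar product antilinear in its first entry. Choose three mutually orthogonal families:

- vectors $h_t$ with $\langle h_t,h_s\rangle=\tilde K(t,s)$;
- vectors $\xi_t$ with $\langle\xi_t,\xi_s\rangle=K_B(t,s)$, where for $t>0$ we take $\xi_t(\omega)=\sqrt{\hbar j(\omega)}\,e^{i\omega t}\in L^2(0,\infty)$;
- two vectors $\sigma^{\rm in},\Pi^{\rm in}$ whose scalar products are the initial second moments.

Set

$$
v_t=v_t^0+\int_{t_i}^tds\,R(t,s)(\xi_s+h_s),\qquad v_t^0=R(t,t_i)\Pi^{\rm in}-m(t_i)\,\partial_sR(t,t_i)\,\sigma^{\rm in}. \tag{2.7}
$$

Then $G_0(t,s)=\langle v^0_t,v^0_s\rangle$, and Eq. (2.5) says that $G(t,s)=\langle v_t,v_s\rangle$. For $t>0$,

$$
m\ddot v_t+z(t)v_t=F_t+\xi_t+\int_0^tds\,\Sigma_b(t-s)v_s,\qquad F_t=h_t+\int_{t_i}^tds\,\tilde\Sigma(t,s)v_s . \tag{2.8}
$$

This is the Heisenberg equation of one spin, and $F_t$ represents the force $-\partial V_J/\partial\sigma_i$. Hence $\|F_t\|^2$ is the large-$N$ limit of $\overline{\langle|\nabla V_J|^2\rangle}/N$. The maximum of $|\nabla V_J|^2/N$ over the sphere has a disorder average bounded by a constant times $J^2$, uniformly in $N$ [11,20]. Therefore

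$$
\|F_t\|\le c_pJ\qquad\text{for all }t\ge0 . \tag{2.9}
$$

We take the limit $N\to\infty$ at fixed times from Ref. [3]. Everything below is deduced from Eqs. (2.4) and (2.5), the positivity of $G$, and the bound (2.9). The letter $c$ denotes constants that may change from line to line, and $c_p$ those that depend only on $p$.

## III. SOLUTIONS TO THE MEAN-FIELD EQUATIONS

A *limit state* is a limit of $G(t_w+t,t_w+s)$ and $z(t_w+t)$, uniform on bounded sets, along some sequence $t_w\to\infty$. Let $\Omega$ be the set of limit states of a given solution. We prove the following statements for every preparation.

**1. Stationary regime.** Every sequence $t_w\to\infty$ has a convergent subsequence. In every limit state $z$ is constant and

$$
G(t,s)=\int_{[0,\infty)}\mu(d\nu)\,e^{-i\nu(t-s)} \tag{3.1}
$$

for a probability measure $\mu$. The absence of negative $\nu$ is the quantum FDT at zero temperature. The Edwards-Anderson parameter and the stationary susceptibility are

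$$
q=\lim_{\tau\to\infty}G(\tau)=\mu(\{0\}),\qquad \chi=\lim_{y\to0^+}\int_0^\infty d\tau\, e^{-y\tau}R(\tau)\in(0,\infty].
$$

**2. Selection.** Exactly one of the following cases occurs.

- *Paramagnet:* $\chi$ is bounded on $\Omega$, and $q=0$ in every limit state.
- *Glass:* $q$ is bounded away from zero, and every limit state is marginal:

$$
\frac{p(p-1)}2J^2q^{p-2}\chi^2=1 . \tag{3.2}
$$

- *Critical case:* $\chi$ is unbounded on $\Omega$, and $\inf_\Omega q=0$.

**3. Existence of both phases.** Let $\Gamma=\hbar^2/(mJ)$. Every limit state satisfies

$$
1-q^p-p\,q^{p-1}(1-q)\le\left[\frac{p(p-1)}4\,\Gamma^2\right]^{1/3}. \tag{3.3}
$$

Hence the system is a glass if $\Gamma<2/\sqrt{p(p-1)}$, whatever $\gamma$ and $\Lambda$. It is a paramagnet if $\Gamma>c_p+8\gamma\Lambda/(\pi J)$.

**4. Independence of the preparation.** If $\hbar$ is small enough at fixed $p,m,J,\gamma,\Lambda$, there is a single limit state, and it is the same for all preparations.

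**5. Long-term memory.** In the glass, along any sequence $t\to\infty$ that defines a limit state,

$$
\lim_{L\to\infty}\lim_{t\to\infty}\int_{t_i}^{t-L}ds\,\left[\tilde\Sigma(t,s)C(t,s)+\tilde D(t,s)R(t,s)\right]=(p-2)f'(q)\chi>0 . \tag{3.4}
$$

**6. Annealing.** At the end of any preparation, for any $\hbar>0$,

$$
\lim_{N\to\infty}\frac{\overline{\langle V_J\rangle}}N\ \ge\ E_{\rm th}\equiv-J\sqrt{\frac{2(p-1)}p}, \tag{3.5}
$$

and this bound is sharp.

## IV. DYNAMICS IN THE STATIONARY REGIME

### A. Energy balance

Let $\mathcal D$ stand for either $1$ or $\partial_t$. Equation (2.7) gives ${\rm Re}\langle\mathcal Dv_t,h_t\rangle=\int ds\,\tilde D\,\mathcal DR$. Adding the second term of $F_t$, we find

$$
{\rm Re}\langle\mathcal Dv_t,F_t\rangle=-\frac2\hbar\int_{t_i}^tds\,{\rm Im}\left[\tilde K(t,s)\,\mathcal DG(t,s)\right]. \tag{4.1}
$$

The bath force obeys the same identity with $K_b$ in place of $\tilde K$ and lower limit $0$. Define, for $t\ge0$,

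$$
V(t)=-\frac1p{\rm Re}\langle v_t,F_t\rangle=\frac2\hbar\int_{t_i}^tds\,g(s)\,{\rm Im}f(G(t,s)), \tag{4.2}
$$

$$
U(t)=\frac2\hbar\int_0^tds\,{\rm Im}\left[K_b(t-s)G(t,s)\right],\qquad B(t)=\int_0^\infty d\omega\,\omega j(\omega)\Big\|\int_0^tds\,e^{i\omega s}v_s\Big\|^2 .
$$

These are the potential, interaction and bath energies per spin. For $V$ this follows from the homogeneity of $V_J$.

By (4.1), ${\rm Re}\langle\dot v_t,F_t\rangle=-\dot V$. Direct differentiation gives $\dot B=-(2/\hbar)\int_0^t ds\,{\rm Im}[\dot K_bG]$, so the power delivered by the bath force is $-\dot U-\dot B$. Take the scalar product of (2.8) with $\dot v_t$ and with $v_t$, and use $\|v_t\|=1$. This yields

$$
\frac m2\|\dot v_t\|^2+V+U+B=E_0,\qquad z=m\|\dot v_t\|^2-pV-U, \tag{4.3}
$$

where $E_0=\frac m2\|\dot v_{0^+}\|^2+V(0)$.

Now $V$ is bounded by (2.9), $|U|\le\gamma\Lambda$, and $B\ge0$. It follows in turn that $\|\dot v\|$, $B$, $z$, $\|\ddot v\|$ and $\dot z$ are bounded. By the Arzelà-Ascoli theorem, the time shifts of $G$, $\partial_t\partial_sG$ and $z$ are precompact. As the limit set of a precompact continuous path, $\Omega$ is non-empty, compact and connected. Equation (2.4) involves only times between $s$ and $t$, so it holds in every limit state.

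### B. Time-translation invariance and FDT

Let

$$
\phi(s)=\frac1{\sqrt{2\pi}}\int_0^\infty d\omega\,\sqrt{\omega j(\omega)}\,e^{i\omega s}\ \propto\ \Big(\frac1{2\Lambda}-is\Big)^{-2}.
$$

By Plancherel's theorem,

$$
B(t)=\int_{-\infty}^\infty da\,\Big\|\int_0^tds\,\phi(s-a)v_s\Big\|^2 . \tag{4.4}
$$

Since $B$ is bounded, Fatou's lemma shows that $Y(a)=\int_0^\infty ds\,\phi(s-a)v_s$ is square integrable. It is also uniformly continuous, so it tends to zero.

Call $\eta(t)=\int d\omega\,\tilde\eta(\omega)e^{i\omega t}$ a positive-frequency test function if $\tilde\eta$ is smooth with compact support in $(0,\infty)$. Each such function is the convolution of $\phi$ with a rapidly decreasing function. Therefore

$$
\lim_{t_w\to\infty}\Big\|\int_0^\infty dt\,\eta(t-t_w)v_t\Big\|=0 . \tag{4.5}
$$

Thus $v_t$ loses its negative frequencies. We shall repeatedly use that a bounded *real* function without negative frequencies has spectrum $\{0\}$ and is constant.

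Take two such test functions $\eta_1,\eta_2$. The bath vector $e(\omega)=\tilde\eta_2^*(\omega)e^{i\omega t_w}/\sqrt{\hbar j(\omega)}$ has a norm independent of $t_w$. By (2.7), $\langle e,v_t\rangle=\int_0^tds\,R(t,s)\eta_2(s-t_w)$. Projecting (4.5) on $e$ gives, in every limit state,

$$
\int dt\,ds\ \eta_1(t)R(t,s)\eta_2(s)=0 . \tag{4.6}
$$

The double Fourier transform of $R$ therefore vanishes on an open quadrant.

Causality extends this much further. Let $\eta$ have frequencies in $(\omega_0,\infty)$, with $\omega_0>0$, and set $I(\tau)=\int dt\,\eta(t)R(t,t-\tau)$. If $\vartheta$ has frequencies in $(-\omega_0,0)$, then $\eta(t)\vartheta(t-s)$ has positive frequencies in both $t$ and $s$. Hence $\int I\vartheta=0$ by (4.6), and the Fourier transform of $I$ vanishes on an interval.

But $I$ is bounded and supported on $\tau\ge0$, so its Fourier transform is the boundary value of a function analytic in a half-plane. Hence $I=0$. For each $\tau$, the real function $t\mapsto R(t,t-\tau)$ then has no negative frequencies and is constant.

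Thus $R$ is TTI. The difference $G(t+a,s+a)-G(t,s)$ is then real. By (4.5) it has no negative frequencies in $s$, and it vanishes at $s=t$, so it is zero. Equation (2.4) now forces $z$ to be constant. Bochner's theorem and (4.5) give (3.1).

### C. The stationary Dyson equation

For ${\rm Re}\,y>0$, the Laplace transforms of $R$ and $\Sigma$ in a limit state are

$$
\hat R(y)=\frac2\hbar\int\frac{\nu\,\mu(d\nu)}{\nu^2+y^2},\qquad \hat\Sigma(y)=\frac2\hbar\int\frac{\nu\,\kappa(d\nu)}{\nu^2+y^2},\qquad \kappa=\hbar j\,d\nu+f'(1)\,\mu^{*(p-1)} . \tag{4.7}
$$

They satisfy $1/\hat R=my^2+z-\hat\Sigma$. The condition $\dot R(0^+)=1/m$ gives

$$
\int\nu\,\mu(d\nu)=\frac\hbar{2m}. \tag{4.8}
$$

Let $b=f''(q)$. On $\nu>0$ we have $\kappa=\hbar j\,d\nu+b\mu+\kappa_2$, where $\kappa_2\ge0$ collects the terms of the convolution with at least two non-zero frequencies. Correspondingly $\hat\Sigma=\hat\Sigma_b+b\hat R+\hat\Sigma_2$, and

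$$
\frac1{\hat R}+b\hat R=M(y)\equiv my^2+z-\hat\Sigma_b(y)-\hat\Sigma_2(y). \tag{4.9}
$$

When ${\rm Im}\,y^2<0$, the functions $\hat R$, $\hat\Sigma_b$ and $\hat\Sigma_2$ have non-negative imaginary parts. The imaginary part of (4.9) then gives

$$
\left(|\hat R|^{-2}-b\right){\rm Im}\hat R\ \ge\ {\rm Im}\hat\Sigma_b>0 .
$$

It follows that

$$
b|\hat R(y)|^2\le1\qquad({\rm Re}\,y>0). \tag{4.10}
$$

It also follows that $|\hat R|\le1/{\rm Im}\hat\Sigma_b$. The right side tends to $1/[\pi j(\omega)]$ as $y\to-i\omega$, so $\mu$ has a density on $\nu>0$. By the Riemann-Lebesgue lemma $G(\tau)\to\mu(\{0\})$. This completes statement 1.

We shall also use the imaginary-time correlation $u(\tau)=\int_{\nu>0}\mu(d\nu)e^{-\nu|\tau|}$. It satisfies $u(0)=1-q$ and, for real $y$,

$$
\hbar\hat R(y)=\int_{-\infty}^{\infty} d\tau\,e^{iy\tau}u,\qquad \hbar\hat\Sigma_2(y)=\int_{-\infty}^{\infty} d\tau\,e^{iy\tau}\left[f'(q+u)-f'(q)-bu\right]. \tag{4.11}
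$$

### D. A spectral inequality

For real $y>0$ we have $\hat R>0$. Letting $y\to0$ in the Dyson equation gives $z\ge\hat\Sigma(0)$, and therefore

$$
\hat R(y)\,[\hat\Sigma(0)-\hat\Sigma(y)]\le1 .
$$

Insert (4.7) and integrate against $dy/(y^2+y_0^2)$, using

$$
\int_0^\infty\frac{y^2\,dy}{(y^2+\nu^2)(y^2+\nu'^2)(y^2+y_0^2)}=\frac\pi{2(\nu+\nu')(\nu+y_0)(\nu'+y_0)} .
$$

The result is

$$
\int\mu(d\nu)\int_{\nu'>0}\kappa(d\nu')\,\frac{\nu\,y_0}{\nu'(\nu+\nu')(\nu+y_0)(\nu'+y_0)}\le\frac{\hbar^2}4 .
$$

We drop the bath part of $\kappa$. Let $\nu_1,\dots,\nu_p$ be independent with law $\mu$, let $S$ be their sum, and let $\mathcal E$ be the event that at least two of them are non-zero. We may take $\nu=\nu_i$ and $\nu'=S-\nu_i$, restrict to $\mathcal E$, and average over $i$.

We have $(\nu+y_0)(\nu'+y_0)\le(y_0+S/2)^2$. By convexity, $p^{-1}\sum_i\nu_i/(S-\nu_i)\ge1/(p-1)$. Hence, for every $y_0>0$,

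$$
\mathbb E\left[\frac{y_0\,\mathbf 1_{\mathcal E}}{S\,(y_0+S/2)^2}\right]\le\frac{(p-1)\hbar^2}{2pJ^2}. \tag{4.12}
$$

## V. SELECTION OF THE ASYMPTOTIC STATE

If $\chi$ is unbounded on $\Omega$, Eq. (4.10) gives $\inf_\Omega q=0$, which is the critical case. In this section we assume that $\chi$ is bounded, and we study the stability ratio

$$
\lambda=\chi\sqrt{f''(q)}\in[0,1].
$$

The paramagnet has $\lambda=0$ and marginal states have $\lambda=1$.

### A. All limit states are equally stable

We first check that $\lambda$ is continuous on $\Omega$. The bound $\mu((0,y])\le\hbar\chi y/2$ makes $q$ continuous. Since $0<\hat R(y)\le\min(\chi,1/my^2)$, dominated convergence makes $u$ continuous in the Sobolev space $H^1(\mathbb R)$. Then $M(0)$ is continuous by (4.11). Finally, (4.9) and (4.10) give

$$
\hat R(y)=\frac2{M(y)+\sqrt{M(y)^2-4b}}\qquad(y\text{ real}), \tag{5.1}
$$

so $\chi=\hat R(0)$ is continuous.

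In Appendix A we show that all limit states have the same energy. We then show that, at fixed energy, $\lambda$ is locally constant wherever $0<\lambda<1$. So $\lambda$ takes at most countably many values on $\Omega$. Since $\Omega$ is connected, $\lambda$ is constant.

### B. Stable glassy states are not reached

Suppose that this constant lies strictly between $0$ and $1$. In Appendix B we show that strict stability then destroys the memory of the *full* solution:

$$
|R(t,s)|\le\frac c{(1+t-s)^2}\quad\text{for all }t\ge s\ge t_i,\qquad \|v_t^0\|\to0 . \tag{5.2}
$$

Dominated convergence can now be applied to (2.5). In a limit state it gives

$$
G(\tau)=\int_0^\infty d\tau_1\int_0^\infty d\tau_2\,R(\tau_1)K(\tau-\tau_1+\tau_2)R(\tau_2).
$$

Letting $\tau\to\infty$ yields $q=\chi^2f'(q)$. Since $q>0$,

$$
\lambda^2=\frac{qf''(q)}{f'(q)}=p-1>1,
$$

a contradiction. Hence $\lambda\equiv0$ or $\lambda\equiv1$. In the second case $f''(q)=\chi^{-2}$ is bounded below. This proves statement 2.

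## VI. DYNAMICS IN THE PARAMAGNETIC PHASE

Consider any limit state and let $n=\mu((0,y])$. In (4.12) take $y_0=y$, and keep only the event that $\nu_1,\nu_2\in(0,y]$ and all the other $\nu_i\le y$. This gives

$$
n^2(q+n)^{p-2}\le c_p(\hbar y/J)^2 .
$$

Since $n\le q+n\le1$, we deduce

$$
\kappa_2((0,y])\le c_pJ^2n^2(q+n)^{p-3}\le c_pJ^2\min\left[1,(\hbar y/J)^{2(p-1)/p}\right].
$$

The exponent exceeds one, so

$$
\hat\Sigma_2(0)=\frac2\hbar\int_0^\infty\frac{dy}{y^2}\,\kappa_2((0,y])\le c_pJ .
$$

Also $b\hat R\le\sqrt b\le c_pJ$ and $\hat\Sigma_b(0)=2\gamma\Lambda/\pi$.

On the other hand $\hat R(y)\ge1/(z+my^2)$, and so

$$
1\ge1-q=\frac\hbar\pi\int_0^\infty dy\,\hat R(y)\ge\frac\hbar{2\sqrt{mz}} .
$$

Combining these estimates,

$$
\frac1\chi=z-\hat\Sigma(0)\ge\frac{\hbar^2}{4m}-\frac{2\gamma\Lambda}\pi-c_pJ . \tag{6.1}
$$

When the right side exceeds $\sqrt{f''(1)}$, the susceptibility is bounded on $\Omega$ and $\lambda<1$. By statement 2 the system is a paramagnet. This is the last claim of statement 3.

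## VII. DYNAMICS IN THE GLASSY PHASE

### A. The Edwards-Anderson parameter

The probability of $\mathcal E$ is $P=1-q^p-pq^{p-1}(1-q)$. By (4.8), the mean of $S$ conditioned on $\mathcal E$ is at most $\bar S=p\hbar/(2mP)$.

The function of $S$ in (4.12) is convex and decreasing. Jensen's inequality with $y_0=\bar S/2$ gives

$$
\frac P{2\bar S^2}\le\frac{(p-1)\hbar^2}{2pJ^2},
$$

which is (3.3).

The function $P$ decreases from $1$ to $0$ as $q$ goes from $0$ to $1$. For $\Gamma<2/\sqrt{p(p-1)}$, therefore, $q$ is bounded away from zero, and statement 2 leaves only the glass. This completes statement 3. Note also that $q\to1$ as $\Gamma\to0$, uniformly in the bath and in the preparation.

### B. Uniqueness for weak quantum fluctuations

Fix $p,m,J,\gamma,\Lambda$ and take $\hbar$ small. The constants in this subsection do not depend on $\hbar$.

In a marginal state $M(y)=2\sqrt b+\Delta(y)$, with

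$$
\Delta(y)=my^2+\hat\Sigma_b(0)-\hat\Sigma_b(y)+\hat\Sigma_2(0)-\hat\Sigma_2(y)\ge c^{-1}(|y|+y^2).
$$

The term linear in $|y|$ comes from the Ohmic bath. Regarding (5.1) as a function of $b$ and $\Delta$, we have

$$
|\partial_b\hat R|\le\frac c{1+y^2},\qquad |\partial_\Delta\hat R|\le\frac{c\,|y|^{-1/2}}{1+y^2}.
$$

Consider two limit states, possibly of different preparations. Denote their differences by $\delta$, and set $d=\sup_y(1+y^2)|\delta\hat R|$. Then $|\delta q|+\|\delta u\|_2\le c\hbar d$.

Since $u$ decreases with $|\tau|$ and $\int u\,d\tau=\hbar\chi$, we have $\int|\tau|u^2d\tau\le\hbar^2\chi^2/2$. The bracket in (4.11) is at least quadratic in $u$. Using $1-\cos y\tau\le2|y\tau|^{1/2}$ and the Cauchy-Schwarz inequality, we find $|\delta\Delta(y)|\le c\hbar d\,|y|^{1/2}$.

Thus $d\le c\hbar d$, and $d=0$ for small $\hbar$. This proves statement 4.

### C. Quantum annealing and the threshold energy

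Take any preparation. By causality, its final potential energy $V(0)$ and its final mean square momentum do not depend on the parameters chosen for $t>0$. We are free to choose a very large mass $m$, and then $E_0\to V(0)$.

For large $m$ the system is a glass. Appendix A shows that its limit states satisfy

$$
V-\gamma\Lambda\le E_0,\qquad V=-\Psi-\frac{qM(0)}p, \tag{7.1}
$$

where

$$
\Psi=\frac1\hbar\int_{-\infty}^\infty d\tau\,\left[f(q+u)-f(q)-f'(q)u\right]. \tag{7.2}
$$

Marginality gives $M(0)=2\sqrt{f''(q)}$. Moreover $0\le\Psi\le\frac12f''(1)(1-q)\chi$. As $m\to\infty$ we have $q\to1$, so the potential energy of the limit states tends to $-2\sqrt{f''(1)}/p=E_{\rm th}$.

Hence $V(0)\ge E_{\rm th}-\gamma\Lambda$, and letting $\gamma\to0$ gives (3.5). The bound is sharp because a long relaxation at large mass is itself an admissible preparation. This proves statement 6.

## VIII. FLUCTUATION-DISSIPATION RELATIONS OUT OF EQUILIBRIUM

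By (4.1) and (4.2), the integral in (3.4) extended up to $s=t$ equals $-pV(t)$. By (7.1) it tends to $p\Psi+q(1/\chi+b\chi)$.

The contribution of the interval $t-L<s<t$ tends to

$$
-\frac{2p}\hbar\int_0^Ld\tau\,{\rm Im}f(G(\tau))=\frac{2p}\hbar f(1)\int_{\nu>0}\mu^{*p}(d\nu)\,\frac{1-\cos\nu L}\nu .
$$

The measure $\mu^{*p}(d\nu)/\nu$ on $\nu>0$ is finite and has a density. As $L\to\infty$ this expression therefore tends to $p\Psi+pf'(q)\chi$.

Using $qb=(p-1)f'(q)$, the contribution of the remote past is

$$
A_\infty=\frac q\chi-f'(q)\chi .
$$

With (3.2) this becomes $(p-2)f'(q)\chi$, which proves statement 5.

The integrand of (3.4) is bounded by a constant times $|R|$. In the glass there is therefore an $\epsilon>0$ such that

$$
\liminf_{t\to\infty}\int_{t_i}^{t-L}ds\,|R(t,s)|\ge\epsilon\qquad\text{for every }L . \tag{8.1}
$$

A finite part of the response comes from time differences that diverge with the age of the system. The stationary regime never describes the whole response.

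The generalized FDT proposed in Ref. [3] is $R=\partial_sC/T_{\rm eff}$, with $C$ decaying from $q$ to $0$. It would give $A_\infty=qf'(q)/T_{\rm eff}$. If we use this relation to define an integrated effective temperature, we obtain

$$
T_{\rm eff}=\frac q{(p-2)\chi}=\frac J{p-2}\sqrt{\frac{p(p-1)}2}\;q^{p/2}. \tag{8.2}
$$

The value predicted in Ref. [3] is thus an exact sum rule, valid after any preparation. Equation (3.3) bounds it below by a positive number that does not depend on the bath.

## IX. SUMMARY AND CONCLUSIONS

We have derived the stationary regime and the marginality of the quantum $p$-spin model from its causal equations. Only a finite energy can be radiated into the bath, and together with causality this enforces TTI and the quantum FDT. A strictly stable state has no long-term memory, while a non-zero Edwards-Anderson parameter cannot be sustained without one. The glass is therefore marginal.

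The analysis also gives results that the aging ansatz does not provide. These are a bath-independent region in which the glass must exist, independence of the preparation for small $\hbar$, and a sharp energy bound valid for every annealing schedule of finite duration.

Several questions remain open. We have not treated a final bath at positive temperature, where the energy argument of Section IV would have to be replaced by an entropic one. We have proved the sum rule (8.2), but not the pointwise relation $R=\partial_sC/T_{\rm eff}$ or the decay of $C$ below $q$. Between the two ranges of statement 3 we have not excluded the critical case, so we do not determine the order of the transition. It was found to be continuous in Ref. [3] and discontinuous in Ref. [4].

## APPENDIX A: THE ENERGY OF THE LIMIT STATES

Throughout this Appendix $\chi$ is bounded on $\Omega$.

### 1. All limit states have the same energy

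Write the inner integral in (4.4) as $\theta(t-a)Y(a)+Z_t(a)$, where

$$
Z_t(a)=-\int_t^\infty ds\,\phi(s-a)v_s\quad(a<t),\qquad Z_t(a)=\int_0^tds\,\phi(s-a)v_s\quad(a>t).
$$

We have $\|Z_t(a)\|\le c/(1+|t-a|)$. Since $Y\in L^2$, the cross term vanishes as $t\to\infty$, and

$$
B(t)=\int da\,\|Y\|^2+\int da\,\|Z_t\|^2+o(1).
$$

Along a sequence defining a limit state, $\int\|Z_t\|^2$ and $U(t)$ converge by dominated convergence. Using (3.1), Plancherel's theorem, and $\int ds\,\phi(s)e^{i\nu s}=0$ for $\nu\ge0$, their limits are

$$
B_*=\int\mu(d\nu)\int_0^\infty\frac{\omega j(\omega)\,d\omega}{(\omega+\nu)^2},\qquad U=-2\int\mu(d\nu)\int_0^\infty\frac{j(\omega)\,d\omega}{\omega+\nu}.
$$

The kinetic energy tends to $E_k=\frac m2\int\nu^2\mu(d\nu)$. By (4.3), $V(t)$ tends to $V=(2E_k-U-z)/p$. Hence

$$
E\equiv E_k+V+U+B_*=E_0-\int da\,\|Y\|^2 \tag{A1}
$$

takes the same value in all limit states. Since $E_k,B_*\ge0$ and $|U|\le\gamma\Lambda$, this gives the inequality in (7.1).

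### 2. Variational form

Write $\int_y=\hbar\int_{-\infty}^\infty dy/2\pi$. From (4.7) and (4.8),

$$
\int_y\hat R=1-q,\qquad 2E_k=\int_y(1-my^2\hat R)=\int_y(z-\hat\Sigma)\hat R .
$$

For $x>0$ we also have

$$
\int_y\hat\Sigma_b(xy)\hat R(y)=2\int_{\nu>0}\mu(d\nu)\int_0^\infty\frac{j(\omega)\,d\omega}{\omega+x\nu},
$$

$$
\int_y(\hat\Sigma-\hat\Sigma_b)(xy)\,\hat R(y)=\frac1\hbar\int d\tau\,\left[f'(q+u(\tau))-f'(q)\right]u(x\tau).
$$

Evaluate these two identities and their $x$-derivatives at $x=1$, integrating the last by parts in $\tau$. This gives

$$
U=-q\hat\Sigma_b(0)-\int_y\hat\Sigma_b\hat R,\qquad U+B_*=\frac U2+\frac12\int_yy\hat\Sigma_b'\hat R,\qquad \int_yy(\hat\Sigma-\hat\Sigma_b)'\hat R=-\Psi .
$$

With $z=1/\chi+\hat\Sigma(0)$ we then find

$$
pV=2E_k-U-z=-\frac q\chi-\frac1\hbar\int d\tau\,(q+u)\left[f'(q+u)-f'(q)\right]=-p\Psi-qM(0),
$$

which is the identity in (7.1).

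An integration by parts and the Dyson equation give

$$
-\int_y\ln(my^2\hat R)=4E_k+\int_yy\hat\Sigma_b'\hat R-\Psi .
$$

Collecting terms, $E=\Phi$ in every limit state, where

$$
\Phi=\frac12\int_y\left[my^2\hat R-1-\ln(my^2\hat R)-\hat\Sigma_b\hat R\right]-\frac q2\hat\Sigma_b(0)-\frac\Psi2-\frac{qM(0)}p . \tag{A2}
$$

Consider a differentiable curve of solutions of (4.9) and (4.11) with $u(0)=1-q$. Along it,

$$
d\Psi=\int_y(\hat\Sigma-\hat\Sigma_b)\,d\hat R+\hat\Sigma_2(0)\,dq .
$$

The first three terms of (A2) therefore vary by

$$
-\frac z2\int_yd\hat R-\frac12\left[\hat\Sigma_b(0)+\hat\Sigma_2(0)\right]dq=\frac{M(0)}2\,dq .
$$

Because $q\sqrt b\propto q^{p/2}$, the last term cancels this and leaves

$$
d\Phi=-\frac{q\sqrt b}p\;d\!\left(\frac{M(0)}{\sqrt b}\right). \tag{A3}
$$

In a limit state $M(0)/\sqrt b=\lambda+1/\lambda$.

### 3. Local constancy of the stability ratio

The set $\Omega$ need not contain differentiable curves, so we embed it locally in an analytic set. Fix a limit state with $0<\lambda<1$. There $M(y)\ge M(0)>2\sqrt b$.

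For $(q,z,u)$ near this state, with $u$ even and in $H^1(\mathbb R)$, define $\hat\Sigma_2$ by (4.11), $M$ by its expression in (4.9), and $\hat R$ by (5.1). Let $\mathcal F(q,z,u)$ be the inverse Fourier transform of $\hbar\hat R$.

The function $\hat\Sigma_2$ depends polynomially on $(q,u)$ in the supremum norm. The square root stays away from its branch point, and $\hat R=O(y^{-2})$. Hence $\mathcal F$, with values in $H^1$, and $\Phi$ are real analytic. Nearby limit states belong to the set $\mathcal Z$ defined by

$$
u=\mathcal F(q,z,u),\qquad u(0)=1-q,\qquad \Phi=E .
$$

The derivative $\partial_u\mathcal F$ is multiplication by $f''(q+u)-b$, followed by a Fourier multiplier that is $O((1+y^2)^{-2})$. The first factor vanishes at infinity, so it is compact from $H^1$ to $L^2$. The second is bounded from $L^2$ to $H^1$. Thus $1-\partial_u\mathcal F$ is a Fredholm operator. The Lyapunov-Schmidt reduction then identifies $\mathcal Z$, locally, with the zero set of finitely many analytic functions of finitely many variables.

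We use the curve selection lemma [19]: a point in the closure of a semianalytic set is the endpoint of an analytic arc that otherwise lies in that set. If $M(0)/\sqrt b$ were not locally constant on $\mathcal Z$, there would be an analytic arc in $\mathcal Z$ along which it varies. This contradicts (A3), since $\Phi=E$ on $\mathcal Z$. Hence $\lambda$ is locally constant on $\Omega$ near the chosen state.

## APPENDIX B: TREATMENT OF THE MEMORY INTEGRALS

We assume $0<\lambda<1$ throughout $\Omega$ and prove (5.2). Limit states are labeled $\alpha,\beta$, and $w(\tau)=(1+\tau)^{-2}$.

For positive times we have $\Sigma=\Sigma_b+WR$, where $W={\rm Im}f'(G)/{\rm Im}\,G$ is a polynomial in $G$ and $G^*$. It satisfies $|W|\le f''(1)$ and equals $f''(G)$ when $G$ is real.

### 1. The stationary response

By (4.10) the density of $\mu$ is bounded, so $G-q\in L^2$. The kernel $\Sigma_2(\tau)$ is $O(|G-q|^2)$ and hence integrable. Thus $M(-i\omega)$ is continuous in $\omega$.

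For $\omega\ne0$ it has a non-zero imaginary part, because of the bath. At $\omega=0$ it exceeds $2\sqrt b$. It therefore avoids the segment $[-2\sqrt b,2\sqrt b]$. By (4.9) and (4.10), on the imaginary $y$ axis,

$$
\hat R=\frac{2/M}{1+\sqrt{1-4b/M^2}},\qquad \sqrt b\,\sup_\omega|\hat R(-i\omega)|<1 .
$$

The function $M(-i\omega)/(1+\omega^2)$ is the constant $-m$ plus the Fourier transform of an integrable function, and it has no zeros. The Wiener-Lévy theorem [21] shows first that $1/M$, and then that $\hat R$, is the Fourier transform of an integrable function. The spectral radius formula then gives, for each $\alpha\in\Omega$,

$$
R_\alpha\in L^1,\qquad \lim_{\ell\to\infty}b_\alpha^{\ell/2}\,\|R_\alpha^{*\ell}\|_1=0 . \tag{B1}
$$

### 2. Late times

Consider a sequence $G_n$ of one of two kinds:

(a) a convergent sequence of limit states;

(b) the actual solution restricted to times $\ge n$.

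Let $\rho_n(\tau)=\sup_s|R_n(s+\tau,s)|$. Suppose that $\rho_n\le\bar\rho+o(1)$ uniformly on bounded intervals, where $\bar\rho$ is integrable and vanishes at infinity. We claim that

$$
\limsup_{n\to\infty}\ \sup_\tau\ \rho_n(\tau)/w(\tau)<\infty . \tag{B2}
$$

The claim is used twice. In case (a) we take $\bar\rho=|R_\alpha|$, with $\alpha$ the limit of the sequence. Constant sequences are allowed, and compactness of $\Omega$ then gives $|R_\alpha|\le cw$ uniformly in $\alpha$. So $\bar\rho=cw$ is admissible in case (b), and for some $n_0$,

$$
|R(t,s)|\le c\,w(t-s)\qquad(t\ge s\ge n_0). \tag{B3}
$$

We prove (B2) by contradiction, in four steps.

*The first crossing.* If (B2) fails, pass to a subsequence and choose $A_n\to\infty$ so slowly that $A_n<\sup\rho_n/w$ and $\rho_n\le\bar\rho+A_n^{-3}$ on $[0,A_n^2]$. The function $\rho_n$ is Lipschitz and vanishes at $0$. Let $\tau_n$ be the first time difference at which $\rho_n=A_nw$, and let $\epsilon_n=A_nw(\tau_n)$.

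Since $\rho_n\le2/\hbar$, we have $\tau_n\to\infty$. Considering separately $\tau_n\le A_n^2$ and $\tau_n>A_n^2$, we see that $\epsilon_n\to0$. Moreover

$$
\int_L^{\tau_n}\rho_n\le\int_L^\infty\bar\rho+\frac2{A_n},\qquad \rho_n\le16\epsilon_n\ \text{ on }[\tau_n/4,\tau_n],\qquad \tau_n^{-3}=o(\epsilon_n). \tag{B4}
$$

*The rescaled response.* Take $t-s=\tau\in[\tau_n/2,2\tau_n]$ in (2.4) and (2.6). In each integral, one factor has a time difference at most $\tau_n$ and is integrable by (B4). The other has a time difference at least $\tau_n/4$. Therefore

$$
|\partial_t^2R_n|+|\partial_s^2R_n|\le c\Big(\epsilon_n+\max_{[\tau_n/4,\tau]}\rho_n\Big). \tag{B5}
$$

For $\tau\le\tau_n$ the right side is $O(\epsilon_n)$, and by interpolation so are the first derivatives of $R_n$. Gronwall's inequality in $t$ then gives $\rho_n(\tau_n+a)=O(\epsilon_n)$ for every fixed $a>0$.

Choose $s_n$ and $t_n=s_n+\tau_n$ such that $|R_n(t_n,s_n)|/\epsilon_n\to1$. Along a subsequence,

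$$
R_n(t_n+a,s_n+a')/\epsilon_n\to X(a,a')\qquad(a\le0\le a'),
$$

locally uniformly, with $|X|\le1$ and $|X(0,0)|=1$. We may also assume that the shifts of $G_n$ by $t_n$ and by $s_n$ converge to states $\alpha$ and $\beta$, and that $G_n(t_n+a,s_n+a')\to Q(a,a')$.

*The correlation between distant times.* For $a'\ge0$, the function $Q$ is real for all $a\in\mathbb R$, because $\rho_n(\tau_n+a-a')\to0$. By (4.5), or by (3.1) in case (a), it has frequencies of only one sign in $a$. Hence $Q=Q(a')$ does not depend on $a$.

Average over a long interval of $a$ and apply the Cauchy-Schwarz inequality. For any integrable $\eta$ supported on $a'\ge0$,

$$
\Big|\int da'\,\eta\,Q\Big|^2\le q_\alpha\int\mu_\beta(d\nu)\Big|\int da'\,\eta\,e^{i\nu a'}\Big|^2 .
$$

By the Riesz representation theorem, $Q(a')=\int\mu_\beta(d\nu)\psi(\nu)e^{i\nu a'}$ with $\int|\psi|^2d\mu_\beta\le q_\alpha$. Since $\mu_\beta$ has a density on $\nu>0$, the limit $Q(\infty)$ exists and $|Q(\infty)|\le\sqrt{q_\alpha q_\beta}$. Thus

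$$
|f''(Q(\infty))|\le\sqrt{b_\alpha b_\beta}. \tag{B6}
$$

*The limiting equation.* Divide (2.4) by $\epsilon_n$. By (B4), the part of the integral at distance more than $L$ from both endpoints is negligible as $n\to\infty$ and then $L\to\infty$. The two ends give

$$
(m\partial_a^2+z_\alpha)X(a,a')-\int_0^\infty d\tau\,\Sigma_\alpha(\tau)X(a-\tau,a')=\int_0^\infty d\tau'\,f''(Q(a'+\tau'))\,X(a,a'+\tau')R_\beta(\tau').
$$

Convolve with $R_\alpha$ in the variable $a$. The integrations by parts are allowed because $X$ and $\partial_aX$ are bounded, while $R_\alpha$ and $\ddot R_\alpha$ are integrable on $\tau>0$. We obtain

$$
X(a,a')=\int_0^\infty\! d\tau\int_0^\infty\! d\tau'\,R_\alpha(\tau)\,f''(Q(a'+\tau'))\,X(a-\tau,a'+\tau')\,R_\beta(\tau'). \tag{B7}
$$

If $Q$ is replaced by $Q(\infty)$, Eqs. (B1) and (B6) show that some power of the operator on the right has norm less than $1/2$ on bounded functions. The same power of the true operator is therefore a contraction on $a'\ge a_0$, for $a_0$ large. Hence $X=0$ there.

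For $0\le a'\le a_0$, Eq. (B7) gives

$$
\sup_a|X(a,a')|\le c\int_{a'}^{a_0}da''\,\sup_a|X(a,a'')| .
$$

Gronwall's inequality yields $X\equiv0$, contradicting $|X(0,0)|=1$. This proves (B2).

### 3. Early times

For $s\ge n_0$, Eqs. (2.6) and (B3) and the bound $w*w\le cw$ give $|\partial_s^2R|\le cw(t-s)$. By interpolation, $|\partial_sR(t,n_0)|\le cw(t-n_0)$.

For $t_i\le s\le n_0$ and any finite $t_f>n_0$, define

$$
\mathcal N(s)=\sup_{n_0\le t\le t_f}\frac{|R(t,s)|+m(s)|\partial_sR(t,s)|}{w(t-n_0)} .
$$

Split the integral in (2.6) at $s'=n_0$. For $s'\ge n_0$, use (B3) and $|\Sigma(s',s)|\le c[1+\mathcal N(s)]\,w(s'-n_0)$. For $s'<n_0$, use that $\Sigma$ is bounded. The integral is then at most

$$
c\,w(t-n_0)\Big[1+\mathcal N(s)+\int_s^{n_0}ds'\,\mathcal N(s')\Big].
$$

Integrating (2.6) backwards from $n_0$ gives $\mathcal N(s)\le c+c\int_s^{n_0}\mathcal N$, with $c$ independent of $t_f$. By Gronwall's inequality $\mathcal N$ is bounded uniformly in $t_f$. This extends (B3) to all $s\ge t_i$. By (2.7) it also gives $\|v_t^0\|\to0$, which completes the proof of (5.2).
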